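\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\PD}{\mathbf{PD}}
\newcommand{\MD}{\mathbf{MD}}
\newcommand{\EMD}{\mathbf{EMD}}
\newcommand{\bemph}[1]{\textbf{\emph{#1}}}

\title{The Relative Existential Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the existential completion of a primary doctrine relative to any set of quantifiers and joins which the doctrine already has. The resulting 2-monad is lax-idempotent, and its algebras are the existential doctrines. For doctrines of distributive lattices we describe the order by a Herbrand theorem in which one disjunction is replaced by a finite ordered list, whose length cannot be bounded. By iteration we compute every layer of the quantifier completion of a Boolean doctrine and we axiomatize the first $n$ layers of a first-order theory. This solves two problems of Abbadini and Guffanti. We also construct the free intuitionistic first-order doctrine layer by layer. All these completions preserve equality.
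\end{abstract}

\section{Introduction}

Constructions which freely add logical structure are a basic tool of categorical logic. The best known is the exact completion \cite{CV}, which Maietti and Rosolini \cite{MR} extended to elementary existential doctrines. In \cite{Tr} Trotta introduced the existential completion of a primary doctrine, a posetal form of the simple sum completion of a fibration \cite{Hof}. He proved that it is left 2-adjoint to the forgetful 2-functor, that the induced 2-monad is lax-idempotent with the existential doctrines as algebras, and that equality is preserved.

Maietti and Trotta \cite{MT} then characterized the completions along a general class of arrows. Wrigley \cite{W2} gave versions for doctrines of distributive lattices and of frames. For Boolean doctrines, Abbadini and Guffanti showed by universal algebra that a free first-order extension exists \cite{AG1}, and they computed its formulas of quantifier alternation depth at most one \cite{AG2}.

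These descriptions stop at the first layer of quantifiers, because they disregard the quantifiers already present. The problem of adding further layers while keeping specified quantifiers is posed in \cite[Section 7]{AG2}. The problem of axiomatizing the first $n$ layers of a theory is \cite[Question 7.1]{AG1}.

In this paper we complete a primary doctrine $P$ relative to a \emph{marking}, that is, an arbitrary set $M$ of existing quantifiers and joins which must be preserved. We prove that $P$ embeds in the completion $P^M$ and that the results of \cite{Tr} listed above hold for every marking (Theorems \ref{thm:univ} and \ref{thm:monad}, Proposition \ref{prop:eq}). The completion of \cite{Tr} is the case of the empty marking, and those of \cite{W2} are the cases in which only the joins are marked.

Our central result is a non-recursive description of the order of $P^M$ (Theorem \ref{thm:list}). Take a doctrine of distributive lattices, with all finite joins marked and with marked quantifiers closed under substitution and nesting. In logical notation, $\xi(x)\leq\exists y\,\gamma(x,y)$ holds in $P^M$ exactly when there are marked formulas $E_l(x)=\exists w\,\beta_l(x,w)$ for $1\leq l\leq m$, the last being $\top$, and finitely many terms $t_{lj}$, such that
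\[
\xi(x)\wedge\beta_l(x,w)\ \leq\ \bigvee_j\gamma\bigl(x,t_{lj}(x,w)\bigr)\ \vee\ \bigvee_{k<l}E_k(x)\qquad(1\leq l\leq m)
\]
holds in $P$. Thus one finds $y$ by taking a witness of the first true formula in the list. The case $m=1$ is the Herbrand theorem of \cite{AG2,W2}. Already at alternation depth two no bound on $m$ is possible (Example \ref{ex:long}).

From this we obtain all the layers of the quantifier completion of a Boolean doctrine (Theorem \ref{thm:bool}) and the required axiomatization (Corollary \ref{cor:AG}). The same completion gives all the layers of the free intuitionistic first-order doctrine (Theorem \ref{thm:int}). There each layer is computed from the preceding one by five inference rules, rather than by a closed formula.

Recording existing structure by covers is a standard idea of sheaf theory. For doctrines it underlies the geometric completion of Caramello and Wrigley \cite{Car,W1}, and \cite{W1} also proves lax-idempotence for a class of geometric completions. Our definition of $P^M$ follows the recipe, explained in \cite{W2}, of cutting down the geometric completion. The new ingredients are the elimination of iterated covers and the two layered constructions. Building free algebras by layers goes back to Ghilardi \cite{Gh}; see also \cite{CvG}. Choosing the first true formula of a list is a finite analogue of the use of existentially closed models in proofs of Herbrand's theorem, as in \cite{Av}.

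In Sections 2 and 3 we fix the terminology for 2-monads and doctrines. In Section 4 we construct the completion and describe its order, and in Section 5 we study its 2-monad. Sections 6 and 7 treat classical and intuitionistic first-order logic. In Section 8 we consider equality and the exact completion.

\section{A reminder on lax-idempotent 2-monads}

We use strict 2-monads and strict algebras, following \cite{KL}. Let $(A,a)$ and $(B,b)$ be algebras for a 2-monad $(\T,\mu,\eta)$. A \bemph{lax morphism} between them is a 1-cell $f\colon A\to B$ with a 2-cell $\bar f\colon b\circ\T f\Rightarrow f\circ a$ such that
\[
\bar f\,\eta_A=\id_f,\qquad \bar f\,\mu_A=(\bar f\,\T a)\cdot(b\,\T\bar f).
\]
It is \bemph{strict} if $\bar f$ is an identity. We write $\T\text{-}\mathbf{Alg}$ for the 2-category of algebras, strict morphisms, and 2-cells $\theta$ with $b\,\T\theta=\theta\,a$.

The 2-monad is \bemph{lax-idempotent} if every 1-cell between the carriers of two algebras is a lax morphism in exactly one way. Such a 2-monad is property-like \cite[Proposition 6.1]{KL}.

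\section{Marked doctrines}

In this section we recall the doctrines we need, in a form which makes sense when only some quantifiers exist. We refer to \cite{Law,MR,Tr} for background.

A \bemph{base} is a small category $\C$ with a class $\Lambda$ of arrows which contains the isomorphisms and is closed under composition, and such that pullbacks of arrows of $\Lambda$ along arbitrary arrows exist and lie in $\Lambda$. Given $f\colon B\to A$ in $\Lambda$ and $x\colon X\to A$, we write $f'\colon B'\to X$ and $x'\colon B'\to B$ for their pullback. A morphism of bases is a functor preserving $\Lambda$ and these pullbacks.

In the \bemph{cartesian case} $\C$ has finite products, $\Lambda$ consists of the product projections, and morphisms are required to preserve finite products. Our constructions change neither the bases nor the functors between them, so they apply to this case as well.

\begin{definition}
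A \bemph{primary doctrine} is a functor $P\colon\C^{\op}\to\mathbf{InfSL}$ from a base to inf-semilattices with top. We write $f^*$ for $P(f)$. A 1-cell $(F,b)\colon P\to R$ consists of a morphism of bases $F$ and a natural transformation $b\colon P\to RF^{\op}$. A 2-cell $(F,b)\Rightarrow(G,c)$ is a natural transformation $\theta\colon F\to G$ with $b\alpha\leq\theta_A^*c\alpha$ for all $\alpha\in P(A)$. This defines the 2-category $\PD$. An \bemph{embedding} is a 1-cell $(\id,b)$ whose components reflect the order.
\end{definition}

Fix an \bemph{arity} $\kappa\in\{1,\omega,\infty\}$. Index sets will accordingly be singletons, finite sets, or arbitrary sets.

A \bemph{point} over $A$ is a pair $(x,\xi)$ with $x\colon X\to A$ and $\xi\in P(X)$. It \bemph{factors through} a point $(h,\gamma)$ if $ht=x$ and $\xi\leq t^*\gamma$ for some arrow $t$. A \bemph{family} over $A$ is a collection $U=(f_i\colon B_i\to A,\ \beta_i)_i$ of points, of arity $\kappa$, with all $f_i\in\Lambda$. We disregard order, repetitions and isomorphisms of members. A point factors through $U$ if it factors through some member. For $x\colon X\to A$ and $\alpha\in P(A)$ put
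\[
x^*U=(f_i',\ x_i'^*\beta_i)_i,\qquad \alpha\wedge U=(f_i,\ f_i^*\alpha\wedge\beta_i)_i .
\]
Given a family $W_i$ over each $B_i$, the \bemph{composite} of $U$ with the $W_i$ has the members
\[
(f_ig,\ g^*\beta_i\wedge\rho),\qquad (g,\rho)\text{ a member of }W_i .
\]
Composition is associative and commutes with reindexing. If $V$ is another family over $A$, then $U\wedge V$ denotes the composite of $U$ with the $f_i^*V$. Its members are the fibre products of a member of $U$ and a member of $V$. Finally, $U\preceq\gamma$ means that $\beta_i\leq f_i^*\gamma$ for all $i$.

\begin{definition}
An element $\Sigma U\in P(A)$ is the \bemph{sum} of $U$ if, for all $x\colon X\to A$ and $\xi,\gamma\in P(X)$,
\begin{equation}\label{eq:sum}
\xi\wedge x^*\Sigma U\leq\gamma\quad\Longleftrightarrow\quad\xi\wedge x^*U\preceq\gamma .
\end{equation}
The sum of a single point $(f,\beta)$ is written $\exists_f\beta$. The doctrine is \bemph{$\kappa$-existential} if every family has a sum. We say \bemph{coherent} for $\omega$-existential.
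\end{definition}

A sum is unique if it exists, and then $U\preceq\Sigma U$ and $\xi\wedge x^*\Sigma U=\Sigma(\xi\wedge x^*U)$. Hence a doctrine is $1$-existential exactly when reindexing along arrows of $\Lambda$ has left adjoints satisfying the Beck--Chevalley condition and Frobenius reciprocity. This is the usual notion of existential doctrine. It is $\kappa$-existential when, in addition, its fibres have joins of arity $\kappa$ which are preserved by reindexing and over which meets distribute. In that case $\Sigma U=\bigvee_i\exists_{f_i}\beta_i$.

\begin{lemma}\label{lem:comp}
Let $W$ be the composite of $U=(f_i,\beta_i)_i$ with the $W_i$, and suppose that all these families have sums. Then:
\begin{enumerate}
\item[(i)] $\beta_i\wedge\Sigma W_i\leq f_i^*\Sigma W$ for all $i$;
\item[(ii)] if $\xi\leq\Sigma U$ and $f_i^*\xi\wedge\beta_i\leq\Sigma W_i$ for all $i$, then $\xi\leq\Sigma W$.
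\end{enumerate}
\end{lemma}
\begin{proof}
The relation $W\preceq\Sigma W$ says that $\beta_i\wedge W_i\preceq f_i^*\Sigma W$ for all $i$, which is (i) by \eqref{eq:sum}. Under the hypotheses of (ii) it follows that $\xi\wedge U\preceq\Sigma W$. So $\xi=\xi\wedge\Sigma U\leq\Sigma W$.
\end{proof}

A 1-cell $(F,b)$ sends $U$ to the family $bU=(Ff_i,b\beta_i)_i$. It \bemph{preserves} the sum of $U$ if $b\Sigma U$ is the sum of $bU$.

\begin{definition}
A \bemph{marked doctrine} $(P,M)$ is a primary doctrine with a set $M$ of families which have sums. The marking is \bemph{closed} if it contains every $(\id_A,\top)$ and is closed under reindexing and composites.

In the 2-category $\MD_\kappa$ of marked doctrines, a 1-cell $(P,M)\to(R,N)$ is a 1-cell of $\PD$ which sends $M$ into $N$ and preserves the sums of the families in $M$. The 2-category $\EMD_\kappa$ consists of the $\kappa$-existential marked doctrines and of those 1-cells of $\MD_\kappa$ which preserve all sums. In both cases the 2-cells are those of $\PD$.
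\end{definition}

\begin{definition}
A \bemph{clause} over $A$ is a triple $(f,\alpha,\beta)$ with $f\colon B\to A$ in $\Lambda$ and $\alpha,\beta\in P(B)$. An element $\forall_f(\alpha\to\beta)$ of $P(A)$ is its \bemph{universal implication} if, for all $x\colon X\to A$ and $\xi\in P(X)$,
\[
\xi\leq x^*\forall_f(\alpha\to\beta)\quad\Longleftrightarrow\quad f'^*\xi\wedge x'^*\alpha\leq x'^*\beta .
\]
A \bemph{first-order doctrine} is a coherent doctrine in which every clause has a universal implication. A first-order 1-cell preserves finite sums and universal implications.
\end{definition}

Clauses are reindexed by pullback, and universal implications commute with reindexing. Taking $f=\id$ or $\alpha=\top$ shows that a first-order doctrine is a doctrine of Heyting algebras with both quantifiers along $\Lambda$, satisfying the Beck--Chevalley condition.

\section{Relative existential completion}

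In this section we fix a marked doctrine $(P,M)$. We construct a $\kappa$-existential doctrine $P^M$ over the same base, and then we simplify the description of its order.

The \bemph{covers} of the elements $\xi\in P(X)$ are the families generated by two rules.
\begin{itemize}
\item[(C1)] The family $(\id_X,\xi)$ covers $\xi$.
\item[(C2)] Let $U\in M$ be over $Z$, let $z\colon X\to Z$ satisfy $\xi\leq z^*\Sigma U$, and write $\xi\wedge z^*U=(u_i,\xi_i)_i$. If $W_i$ covers $\xi_i$ for all $i$, then the composite of $\xi\wedge z^*U$ with the $W_i$ covers $\xi$.
\end{itemize}

\begin{lemma}\label{lem:cover}
Let $W$ cover $\xi\in P(X)$.
\begin{enumerate}
\item[(i)] $W\preceq\gamma$ if and only if $\xi\leq\gamma$. In particular $\xi\wedge W=W$.
\item[(ii)] If $y\colon Y\to X$ and $\upsilon\leq y^*\xi$, then $\upsilon\wedge y^*W$ covers $\upsilon$.
\item[(iii)] The composite of $W$ with covers of the predicates of its members covers $\xi$.
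\item[(iv)] If $R$ is $\kappa$-existential and $(F,b)\colon P\to R$ preserves the marked sums, then $b\xi\leq\Sigma\,bW$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the statements in turn by induction on $W$. Case (C1) is immediate, using (i) for (iii). So let $W$ be given by (C2).

(i) By induction $\xi_i\wedge W_i=W_i$, so $W\preceq\gamma$ means that $W_i\preceq u_i^*\gamma$ for all $i$. By induction again this means $\xi\wedge z^*U\preceq\gamma$, which by \eqref{eq:sum} means $\xi\leq\gamma$.

(ii) We have $\upsilon\wedge y^*(\xi\wedge z^*U)=\upsilon\wedge(zy)^*U$. The members of this family are $(u_i',\upsilon_i)$ with $\upsilon_i\leq y_i'^*\xi_i$. The family $\upsilon\wedge y^*W$ is its composite with the families $\upsilon_i\wedge y_i'^*W_i$, and these cover the $\upsilon_i$ by induction.

(iii) This follows from the induction hypothesis and associativity.

(iv) We have $b\xi=b\xi\wedge(Fz)^*\Sigma\,bU=\Sigma\,b(\xi\wedge z^*U)$, and $b\xi_i\leq\Sigma\,bW_i$ by induction. Apply Lemma \ref{lem:comp}(ii) in $R$.
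\end{proof}

Let $V$ be a family over $A$. A point $(x,\xi)$ over $A$ \bemph{forces} $V$, written $(x,\xi)\Vdash V$, if $\xi$ has a cover such that $(xu,\rho)$ factors through $V$ for each of its members $(u,\rho)$. We put
\[
U\leq V\quad\Longleftrightarrow\quad\text{every member of $U$ forces $V$.}
\]

\begin{lemma}\label{lem:force}
Let $p$ and $q$ be points.
\begin{enumerate}
\item[(i)] If $p$ factors through $q$ and $q\Vdash V$, then $p\Vdash V$.
\item[(ii)] If $W$ covers $\xi$ and $(xu,\rho)\Vdash V$ for all members $(u,\rho)$ of $W$, then $(x,\xi)\Vdash V$.
\item[(iii)] $(x,\xi)\Vdash g^*V$ if and only if $(gx,\xi)\Vdash V$.
\item[(iv)] $p\Vdash U\wedge V$ if and only if $p\Vdash U$ and $p\Vdash V$.
\item[(v)] $(x,\xi)\Vdash(\id,\alpha)$ if and only if $\xi\leq x^*\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements (i), (ii) and (v) follow from parts (ii), (iii) and (i) of Lemma \ref{lem:cover}, respectively. The universal property of pullbacks gives (iii). It also shows that a point factors through $U\wedge V$ exactly when it factors through both $U$ and $V$, which gives one half of (iv).

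Now let $p$ force $U$ and $V$. Let $q$ be the point over $A$ given by a member of a cover witnessing $p\Vdash U$. It factors through $p$, so it forces $V$ by (i). The members of a cover witnessing $q\Vdash V$ factor through $V$, and also through $q$, hence through $U$. So $q\Vdash U\wedge V$, and (ii) gives $p\Vdash U\wedge V$.
\end{proof}

By (C1), (i) and (ii), we have $U\leq V$ exactly when every point forcing $U$ forces $V$. Thus $\leq$ is a preorder on the families over $A$. Let $P^M(A)$ be its poset reflection, and put $\iota\alpha=(\id_A,\alpha)$.

\begin{proposition}\label{prop:PM}
$P^M$ is a $\kappa$-existential doctrine, and $\iota\colon P\to P^M$ is an embedding. Every element $U$ of $P^M$ is the sum of $\iota U$. The embedding preserves the marked sums and every universal implication which exists in $P$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:force}(iii)--(v), the operations $g^*$ and $\wedge$ make $P^M$ a primary doctrine with top $\iota\top$, and $\iota$ is an embedding.

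Joins of arity $\kappa$ are unions of families. For $f\in\Lambda$ let $\exists_fU$ be obtained by composing the arrows of $U$ with $f$. By Lemma \ref{lem:force}(iii), $\exists_fU\leq V$ is equivalent to $U\leq f^*V$. Reindexing and meets commute with unions. The identities $x^*\exists_fU=\exists_{f'}x'^*U$ and $\exists_f(f^*V\wedge U)=V\wedge\exists_fU$ hold already for families, by pasting of pullbacks. So $P^M$ is $\kappa$-existential, and $U=\bigvee_i\exists_{f_i}\iota\beta_i$.

Let $U\in M$. Then $U\preceq\Sigma U$ gives $U\leq\iota\Sigma U$. Moreover $U=\Sigma U\wedge U$ covers $\Sigma U$, which gives $\iota\Sigma U\leq U$.

Finally let $d=\forall_f(\alpha\to\beta)$ in $P(A)$, let $x\colon X\to A$, and let $U$ be a family over $X$. By Lemma \ref{lem:force}(v), $U\leq x^*\iota d$ means that $\xi\leq(xu)^*d$ for all members $(u,\xi)$ of $U$. By the defining property of $d$ at the arrows $xu$, this means $x'^*\alpha\wedge f'^*U\preceq x'^*\beta$. This in turn means $f'^*U\wedge x'^*\iota\alpha\leq x'^*\iota\beta$.
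\end{proof}

\begin{theorem}\label{thm:univ}
Let $R$ be a $\kappa$-existential doctrine over any base. Composition with $\iota$ is an isomorphism from the category of 1-cells $P^M\to R$ preserving all sums to the category of 1-cells $P\to R$ preserving the marked sums.
\end{theorem}
\begin{proof}
Let $(F,b)$ preserve the marked sums. By Proposition \ref{prop:PM}, the only possible extension is $\bar b(U)=\Sigma\,bU$.

To see that $\bar b$ is monotone, let a member $(f,\beta)$ of $U$ force $V$ by a cover $W$. For each member $(u,\rho)$ of $W$ the point $(fu,\rho)$ factors through $V$. Since $bV\preceq\bar bV$, it follows that $bW\preceq(Ff)^*\bar bV$. Lemma \ref{lem:cover}(iv) gives $b\beta\leq(Ff)^*\bar bV$. Hence $U\leq V$ implies $\bar bU\leq\bar bV$.

By its definition $\bar b$ extends $b$ and preserves joins and quantifiers. It preserves reindexing and meets because $F$ preserves the relevant pullbacks, and because in $R$ we have $\Sigma\,y^*U=y^*\Sigma U$ and $\Sigma(U\wedge V)=\Sigma U\wedge\Sigma V$.

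Let $\theta\colon(F,b)\Rightarrow(G,c)$ be a 2-cell. For each member $(f\colon B\to A,\beta)$ of $U$,
\[
b\beta\leq\theta_B^*c\beta\leq\theta_B^*(Gf)^*\bar cU=(Ff)^*\theta_A^*\bar cU .
\]
So $\bar bU\leq\theta_A^*\bar cU$, and $\theta$ is a 2-cell between the extensions. The converse follows by restriction.
\end{proof}

\begin{example}\label{ex:old}
For $\kappa=1$ and $M=\emptyset$ all covers are trivial, and $P^M$ is the completion $P^e$ of \cite{Tr}. Let instead $P$ be a doctrine of distributive lattices or of frames, let $\kappa$ be $\omega$ or $\infty$, and mark the families $(\id,\alpha_i)_i$. Then we obtain the completions of \cite{W2}. At the other extreme, if $P$ is $\kappa$-existential and all families are marked, then $P^M\cong P$.
\end{example}

A cover is a tree, in which the choice of a marked quantifier may depend on all the witnesses introduced before it. The next two results remove this recursion.

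\begin{proposition}\label{prop:closed}
Let $M$ be closed. Then $(x,\xi)\Vdash V$ if and only if there is $W\in M$ with $\xi\leq\Sigma W$ such that $(xu,\,u^*\xi\wedge\rho)$ factors through $V$ for every member $(u,\rho)$ of $W$.
\end{proposition}
\begin{proof}
It suffices to show that the covers of $\xi$ are the families $\xi\wedge W$ with $W\in M$ and $\xi\leq\Sigma W$. These are covers by (C2). For the converse we use induction. In case (C1) take $W=(\id,\top)$. In case (C2) write $W_i=\xi_i\wedge W_i'$ with $W_i'\in M$ and $\xi_i\leq\Sigma W_i'$. The composite $W$ of $z^*U$ with the $W_i'$ lies in $M$, the given cover is $\xi\wedge W$, and $\xi\leq\Sigma W$ by Lemma \ref{lem:comp}(ii).
\end{proof}

Proposition \ref{prop:closed} does not apply when all joins are marked but only some quantifiers are, since joins and quantifiers can then alternate in a cover. This is the situation that arises in classical logic.

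For the rest of the section let $\kappa=\omega$, and let $P$ be a doctrine of bounded distributive lattices, with reindexing preserving finite joins. Let $S$ be a closed marking consisting of single points. Let $M(S)$ consist of $S$ and of all finite families $(\id,\alpha_i)_i$. An \bemph{instance} of a family $V$ along an arrow $y$ is an element $t^*\gamma$, where $(h,\gamma)$ is a member of $V$ and $ht=y$.

\begin{definition}
Let $(x\colon X\to A,\ \xi)$ be a point and $V$ a family over $A$. A \bemph{Herbrand list} for them is a sequence $(f_1,\beta_1),\dots,(f_m,\beta_m)$ of points of $S$ over $X$, ending with $(\id_X,\top)$, with the following property. Put $E_l=\exists_{f_l}\beta_l$. For every $l$ there is a finite join $H_l$ of instances of $V$ along $xf_l$ such that
\begin{equation}\label{eq:list}
f_l^*\xi\wedge\beta_l\ \leq\ H_l\vee f_l^*(E_1\vee\dots\vee E_{l-1}).
\end{equation}
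\end{definition}

\begin{theorem}\label{thm:list}
In $P^{M(S)}$ we have $U\leq V$ if and only if every member of $U$ has a Herbrand list for $V$.
\end{theorem}
\begin{proof}
We show that a point $(x,\xi)$ forces $V$ exactly when it has a list.

Suppose that it has one. We prove $\iota(\xi\wedge E_l)\leq x^*V$ by induction on $l$. The embedding $\iota$ preserves finite joins, and $\iota H_l\leq f_l^*x^*V$. Meeting \eqref{eq:list} with $f_l^*\xi$ and using the induction hypothesis gives
\[
\iota(f_l^*\xi\wedge\beta_l)\ \leq\ \iota H_l\vee f_l^*\bigvee_{k<l}\iota(\xi\wedge E_k)\ \leq\ f_l^*x^*V .
\]
Since $\iota E_l=\exists_{f_l}\iota\beta_l$, Frobenius reciprocity gives the claim. For $l=m$ it says $\iota\xi\leq x^*V$, that is, $(x,\xi)\Vdash V$.

For the converse we establish three closure properties of the set of points which have a list.

(a) \emph{The points $(x,\bot)$ and the points which factor through $V$ have a list.} The list with the single entry $(\id,\top)$ works.

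(b) \emph{If $(x,\xi)$ and $(x,\tilde\xi)$ have lists, so does $(x,\xi\vee\tilde\xi)$.} Let the lists be $(f_l,\beta_l)_l$ and $(\tilde f_k,\tilde\beta_k)_k$. Order the fibre products $(f_l,\beta_l)\wedge(\tilde f_k,\tilde\beta_k)$ lexicographically in $(l,k)$. They lie in $S$, and the last one is $(\id,\top)$. Their sums $E_{lk}$ satisfy $E_l\wedge\tilde E_k\leq E_{lk}$, by Lemma \ref{lem:comp}(ii). On the domain of the $(l,k)$-th product, omitting reindexings, we have $\beta_l\leq E_l$ and $\tilde\beta_k\leq\tilde E_k$. So \eqref{eq:list} gives
\[
\xi\wedge\beta_l\wedge\tilde\beta_k\leq H_l\vee\bigvee_{j<l}E_{jk},
\qquad
\tilde\xi\wedge\beta_l\wedge\tilde\beta_k\leq\tilde H_k\vee\bigvee_{j<k}E_{lj}.
\]
All the pairs $(j,k)$ and $(l,j)$ occurring here precede $(l,k)$, and a reindexed instance is an instance. The join of the two inequalities is therefore \eqref{eq:list} for $\xi\vee\tilde\xi$.

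(c) \emph{If $(f,\beta)\in S$, $\xi\leq\exists_f\beta$ and $(xf,\,f^*\xi\wedge\beta)$ has a list, so does $(x,\xi)$.} Let the given list be $(g_l,\beta_l)_{l\leq m}$, with sums $E_l$. The composites $(fg_l,\,g_l^*\beta\wedge\beta_l)$ lie in $S$. Their sums $E_l'$ satisfy $\beta\wedge E_l\leq f^*E_l'$, by Lemma \ref{lem:comp}(i). Hence
\[
(fg_l)^*\xi\wedge g_l^*\beta\wedge\beta_l\ \leq\ H_l\vee g_l^*\bigvee_{k<l}(\beta\wedge E_k)\ \leq\ H_l\vee(fg_l)^*\bigvee_{k<l}E_k' .
\]
Append $(\id,\top)$ to these composites. For this last entry \eqref{eq:list} holds because $\xi\leq\exists_f\beta=E_m'$.

Now let a cover of $\xi$ witness $(x,\xi)\Vdash V$. We find a list by induction on the cover. Case (C1) is (a). In case (C2) the cover $W_i$ witnesses $(xu_i,\xi_i)\Vdash V$, so each $(xu_i,\xi_i)$ has a list. If the marked family is $(\id,\alpha_i)_i$, then $\xi=\bigvee_i\xi_i$, and we use (a) and (b). If it is a point $U$ of $S$, then $z^*U\in S$, and we use (c).
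\end{proof}

\section{The 2-monad $\T_\kappa$}

In this section we show that the monadicity and lax-idempotence theorems of \cite{Tr} hold for all markings and arities.

Put $\mathrm E(P,M)=(P^M,\iota M)$. By Proposition \ref{prop:PM}, $\iota$ is a 1-cell of $\MD_\kappa$. In Theorem \ref{thm:univ}, $\bar b$ sends $\iota M$ into a marking $N$ exactly when $b$ sends $M$ into $N$. Hence $\mathrm E$ extends to a left 2-adjoint of the forgetful 2-functor $\EMD_\kappa\to\MD_\kappa$. The unit is $\iota$, and the counit $\varepsilon$ is the identity on the base and sends $U$ to $\Sigma U$.

Let $\T_\kappa$ be the induced 2-monad. It sends a 1-cell $(F,b)$ to $(F,\,U\mapsto bU)$ and leaves the natural transformation underlying a 2-cell unchanged.

\begin{theorem}\label{thm:monad}
The comparison 2-functor $\EMD_\kappa\to\T_\kappa\text{-}\mathbf{Alg}$ is an isomorphism, and $\T_\kappa$ is lax-idempotent.
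\end{theorem}
\begin{proof}
Let $(F,a)$ be an algebra structure on $(P,M)$. The unit law gives $F=\id$ and $a\iota=\id$. We claim that $aW\leq\gamma$ if and only if $W\preceq\gamma$. If $W\preceq\gamma$, then $W\leq\iota\gamma$, so $aW\leq\gamma$. Conversely, let $aW\leq\gamma$. Each member $(f,\beta)$ of $W$ satisfies $\iota\beta\leq f^*W$, whence $\beta\leq f^*aW\leq f^*\gamma$.

Since $\xi\wedge x^*aU=a(\xi\wedge x^*U)$, the claim shows that $aU$ is the sum of $U$. So $P$ is $\kappa$-existential and the algebra structure is $\varepsilon$. Thus the comparison is bijective on objects.

A 1-cell $(F,b)$ between algebras is strict exactly when $\Sigma\,bU=b\Sigma U$ for all $U$, that is, when it lies in $\EMD_\kappa$. Every 2-cell between strict morphisms is an algebra 2-cell, because $\varepsilon$ is the identity on bases. So the comparison is an isomorphism.

For an arbitrary 1-cell $(F,b)$ of $\MD_\kappa$ between algebras we have $bU\preceq b\Sigma U$, hence $\Sigma\,bU\leq b\Sigma U$. Therefore $\id_F$ is a 2-cell $\varepsilon\circ\T_\kappa(F,b)\Rightarrow(F,b)\circ\varepsilon$. Both coherence conditions hold, since all the natural transformations involved are identities. As $\iota$ is the identity on bases, the unit condition forces any lax structure to be $\id_F$.
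\end{proof}

\begin{remark}
The doctrines with empty marking form a full sub-2-category of $\MD_\kappa$ isomorphic to $\PD$, and $\T_\kappa$ restricts to it. For $\kappa=1$, in the cartesian case, the restriction is the 2-monad $\T_e$ of \cite{Tr}.
\end{remark}

\section{Quantifier completion for Boolean doctrines}

In this section $\kappa=\omega$. A \bemph{Boolean doctrine} is a functor from the opposite of a base to Boolean algebras, and a Boolean 1-cell has Boolean homomorphisms as components. Such a doctrine is first-order as soon as all the $\exists_f\beta$ exist. Replacing $\gamma$ by $\neg\xi\vee\gamma$ shows that, in a Boolean doctrine, it suffices to check \eqref{eq:sum} for $\xi=\top$.

Let $P$ be a Boolean doctrine with a closed marking $S$ consisting of single points. Let $P^+(A)$ be the free Boolean algebra on the bounded distributive lattice $P^{M(S)}(A)$. We use the standard facts that the lattice embeds in it and that each of its elements is a finite meet of elements $\neg\rho\vee\sigma$ with $\rho,\sigma$ in the lattice. We regard $P\subseteq P^{M(S)}\subseteq P^+$. Let $S^+$ be the set of all points $(f,\beta)$ with $f\in\Lambda$ and $\beta$ in $P$.

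\begin{proposition}\label{prop:step}
$P$ is a Boolean subdoctrine of $P^+$, and the inclusion preserves the sums marked in $S$. The set $S^+$ is a closed marking of $P^+$, and its sums generate the fibres of $P^+$.

Let $R$ be a first-order Boolean doctrine. Every Boolean 1-cell $P\to R$ preserving the sums of $S$ extends uniquely to a Boolean 1-cell $P^+\to R$ preserving the sums of $S^+$.
\end{proposition}
\begin{proof}
Write $Q=P^{M(S)}$. The embedding $P\to Q$ preserves finite meets and joins, so $P\to P^+$ is a Boolean embedding.

We check that each $\exists_f\beta$ of $Q$ remains a sum in $P^+$. We need $x^*\exists_f\beta\leq\gamma$ to be equivalent to $x'^*\beta\leq f'^*\gamma$, and we may assume $\gamma=\neg\rho\vee\sigma$ with $\rho,\sigma$ in $Q$. The two conditions become
\[
\rho\wedge x^*\exists_f\beta\leq\sigma\qquad\text{and}\qquad f'^*\rho\wedge x'^*\beta\leq f'^*\sigma ,
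\]
which are equivalent by \eqref{eq:sum} in $Q$. So the points of $S^+$ have sums, and the sums of $S$ are preserved. The marking $S^+$ is closed because $P$ is closed under meets and reindexing. Its sums generate $Q$ under finite joins, so they generate $P^+$.

A 1-cell as in the statement preserves the sums of $M(S)$. It extends to $Q$ by Theorem \ref{thm:univ}, and then to $P^+$ by freeness. The extension preserves the sums of $S^+$, and it is determined by its values on them.
\end{proof}

Put $(P_0,S_0)=(P,S)$ and $(P_{n+1},S_{n+1})=(P_n^+,S_n^+)$. Let $P_\infty$ be the union of the chain $P_0\subseteq P_1\subseteq\cdots$.

\begin{theorem}\label{thm:bool}
\leavevmode
\begin{enumerate}
\item[(i)] $P_\infty$ is a first-order Boolean doctrine, and $P\subseteq P_\infty$ preserves the sums of $S$. Every Boolean 1-cell from $P$ to a first-order Boolean doctrine which preserves these sums has a unique first-order extension to $P_\infty$.
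\item[(ii)] $P_{n+1}$ is the Boolean subdoctrine of $P_\infty$ generated by the $\exists_f\beta$ with $\beta$ in $P_n$.
\item[(iii)] For finite families $U,V$ of $P_n$, we have $\Sigma U\leq\Sigma V$ in $P_\infty$ if and only if every member of $U$ has a Herbrand list for $V$ in $(P_n,S_n)$. For $n\geq1$ the predicates $\beta_l$ of such a list lie in $P_{n-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\beta$ is in $P_n$, then $\exists_f\beta$ exists in $P_{n+1}$. It is marked from then on, so all later inclusions preserve it. Each instance of \eqref{eq:sum} involves finitely many elements, so it is also a sum in $P_\infty$. The same argument applies to the sums of $S$. Now (i) and (ii) follow from Proposition \ref{prop:step} by induction. Statement (iii) is Theorem \ref{thm:list}, since $P_n^{M(S_n)}\subseteq P_\infty$.
\end{proof}

Let $S$ consist of the points $(\id,\top)$ only. In the cartesian case $P_\infty$ is then the quantifier completion of \cite{AG1}, and by (ii) $P_n$ consists of its elements of alternation depth at most $n$. By conjunctive normal form, every inequality in $P_{n+1}$ is a finite conjunction of inequalities $\Sigma U\leq\Sigma V$. So (iii) determines $P_{n+1}$ completely in terms of $P_n$ and $P_{n-1}$. This is the construction asked for in \cite[Section 7]{AG2}, where the case $n=0$ is treated.

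\begin{corollary}\label{cor:AG}
Let $R_0\subseteq\dots\subseteq R_n$ be Boolean doctrines over one base. The following are equivalent.
\begin{enumerate}
\item[(1)] There is a first-order Boolean doctrine $R\supseteq R_n$, generated by $R_0$, in which $R_i$ consists of the elements of alternation depth at most $i$ over $R_0$, for every $i\leq n$.
\item[(2)] For $i<n$ and $f\colon B\to A$ in $\Lambda$ there are maps $\exists^i_f\colon R_i(B)\to R_{i+1}(A)$ such that:
\begin{enumerate}
\item[(a)] $\exists_f^i\beta\leq\gamma$ if and only if $\beta\leq f^*\gamma$, for all $\gamma\in R_{i+1}(A)$;
\item[(b)] $x^*\exists_f^i\beta=\exists^i_{f'}x'^*\beta$ for all $x\colon X\to A$;
\item[(c)] the elements $\exists^i_f\beta$ generate the Boolean algebra $R_{i+1}(A)$;
\item[(d)] $\exists_f^{i+1}$ extends $\exists_f^i$ whenever $i+1<n$.
\end{enumerate}
\end{enumerate}
\end{corollary}
\begin{proof}
Given (1), restrict the quantifiers of $R$. Assume (2). For $n=0$ apply Theorem \ref{thm:bool} with the trivial marking. For $n\geq1$, conditions (a) and (b) give \eqref{eq:sum} for $\xi=\top$, hence for all $\xi$. So $\exists_f^{n-1}\beta$ is the sum of $(f,\beta)$ in $R_n$, for every $\beta$ in $R_{n-1}$. These points form a closed marking $S$ of $R_n$.

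Let $R$ be the doctrine which Theorem \ref{thm:bool} associates with $(R_n,S)$. Its quantifiers extend $\exists^{n-1}$, and by (d) they extend every $\exists^i$. By (c) its first layers over $R_0$ are $R_0,\dots,R_n$. By Theorem \ref{thm:bool}(ii) the subsequent layers exhaust $R$.
\end{proof}

This answers \cite[Question 7.1]{AG1}. For $n=1$, conditions (a)--(c) are the axioms of a QA-one-step Boolean doctrine, written with $\exists$ instead of $\forall$. So the corollary also proves the conjecture on such doctrines stated in \cite[Section 7]{AG1}.

\begin{example}\label{ex:long}
We show that Herbrand lists must be allowed to be arbitrarily long. Let $P_0$ be the doctrine of quantifier-free formulas in one binary relation $r$, with no function symbols or axioms and with the trivial marking. For $k\geq1$, the inequality
\[
\top\ \leq\ \exists y\,\neg\exists z\,r(y,z)\ \vee\ \exists y_1\dots y_k\,\bigl(r(x,y_1)\wedge r(y_1,y_2)\wedge\dots\wedge r(y_{k-1},y_k)\bigr)
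\]
holds in $P_2(x)$: if every element has a successor, then a path of length $k$ starts at $x$. The right side is the sum of a family $V$ of $P_1$. We claim that every Herbrand list for $(\id,\top)$ and $V$ has at least $k$ entries.

For $0\leq j<k$ let $G_j$ be the directed path $0\to1\to\dots\to j$, with $x$ interpreted as $0$. By Theorem \ref{thm:bool}(i) the inequalities \eqref{eq:list} hold in each $G_j$. Let $l(j)$ be the least $l$ such that $E_l$ is true in $G_j$. The $\beta_l$ are quantifier-free and $G_j$ is a substructure of $G_{j+1}$, so $l(j+1)\leq l(j)$.

Suppose that $l(j+1)=l(j)=l$, and choose a witness $w$ for $\beta_l$ in $G_j$. By \eqref{eq:list} and the minimality of $l$, the formula $H_l(0,w)$ is true in $G_{j+1}$. Each of its disjuncts says either that an entry of $(0,w)$ has no successor, or that some entries form a path of length $k$. Both are false in $G_{j+1}$. Hence $l(0)>l(1)>\dots>l(k-1)$, which proves the claim.
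\end{example}

\section{First-order completion for coherent doctrines}

In this section we carry out the corresponding construction for intuitionistic logic, again with $\kappa=\omega$. Each step first adds universal implications and then applies the relative existential completion.

Let $Q$ be a coherent doctrine. Let $K$ be a set of clauses which have universal implications in $Q$, closed under reindexing. A \bemph{theory} over $A$ consists of a relation $\vdash_x$ on $Q(X)$ for each $x\colon X\to A$, subject to the following rules, in which $f$ is an arrow of $\Lambda$ with codomain $X$.
\begin{itemize}
\item[(T1)] $\vdash_x$ is transitive and contains $\leq$.
\item[(T2)] If $\alpha\vdash_x\beta$, then $\gamma\wedge w^*\alpha\vdash_{xw}\gamma\wedge w^*\beta$ for all $w\colon Y\to X$ and $\gamma\in Q(Y)$.
\item[(T3)] If $\alpha\vdash_x\gamma$ and $\beta\vdash_x\gamma$, then $\alpha\vee\beta\vdash_x\gamma$.
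\item[(T4)] If $\alpha\vdash_{xf}f^*\gamma$, then $\exists_f\alpha\vdash_x\gamma$.
\item[(T5)] If $(f,\alpha,\beta)\in K$ and $f^*\gamma\wedge\alpha\vdash_{xf}\beta$, then $\gamma\vdash_x\forall_f(\alpha\to\beta)$.
\end{itemize}
For a finite set $\Gamma$ of clauses over $A$, let $\vdash^\Gamma$ be the least theory with $\alpha\vdash_f\beta$ for all $(f,\alpha,\beta)\in\Gamma$. Its derivations are finite and mention only elements of $Q$. For $\gamma\in Q(A)$ put $j\gamma=\{(\id_A,\top,\gamma)\}$.

\begin{lemma}\label{lem:th}
\leavevmode
\begin{enumerate}
\item[(i)] $\alpha\vdash^\emptyset_x\beta$ if and only if $\alpha\leq\beta$.
\item[(ii)] For $g\colon A'\to A$, we have $\alpha\vdash_x^{g^*\Gamma}\beta$ if and only if $\alpha\vdash^\Gamma_{gx}\beta$.
\item[(iii)] $\alpha\vdash_x^{\Gamma\cup j\gamma}\beta$ if and only if $x^*\gamma\wedge\alpha\vdash_x^\Gamma\beta$.
\end{enumerate}
\end{lemma}
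\begin{proof}
(i) The order of $Q$ is a theory.

(ii) The relations $\vdash^\Gamma_{gx}$ form a theory over $A'$, which contains $g^*\Gamma$ by (T2). This gives one implication. For the other, given $y\colon Y\to A$, define $\alpha\vdash'_y\beta$ to mean that $w^*\alpha\vdash_x^{g^*\Gamma}w^*\beta$ whenever $yw=gx$.

Rules (T1)--(T3) hold for $\vdash'$ because reindexing preserves meets and joins. For (T4) and (T5), suppose $yw=gx$ and pull $f$ back along $w$. Then $(yf)w'=g(xf')$, so the premise for $\vdash'$ gives the reindexed premise for $\vdash^{g^*\Gamma}$ at $xf'$. Apply the same rule there, and use that $\exists$ and universal implications commute with reindexing.

If $(f,\alpha,\beta)\in\Gamma$ and $fw=gx$, then $(x,w)$ factors through the pullback of $f$ along $g$. So (T2) gives $\alpha\vdash'_f\beta$. Hence $\vdash^\Gamma$ is contained in $\vdash'$, and we conclude by taking $y=gx$ and $w=\id$.

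(iii) In $\vdash^{\Gamma\cup j\gamma}$ we have $\alpha\vdash_x x^*\gamma\wedge\alpha$ by (T2), which gives the implication from right to left. For the converse it suffices to see that the right side defines a theory containing $\Gamma\cup j\gamma$. Its transitivity follows from (T2) and (T1) for $\vdash^\Gamma$. The other rules follow from the same rules for $\vdash^\Gamma$, using distributivity for (T3) and Frobenius reciprocity for (T4). It contains $\Gamma$ and $j\gamma$ by (T1).
\end{proof}

Put $\Gamma\leq\Delta$ if $\vdash^\Delta$ is contained in $\vdash^\Gamma$, that is, if $\alpha\vdash_f^\Gamma\beta$ for all $(f,\alpha,\beta)\in\Delta$. Let $L(A)$ be the poset reflection of the finite sets of clauses over $A$. Meets are unions, and Lemma \ref{lem:th}(ii) shows that $L$ is a primary doctrine. By Lemma \ref{lem:th}(iii),
\begin{equation}\label{eq:ded}
\Gamma\wedge j\gamma\leq\{(f,\alpha,\beta)\}\quad\Longleftrightarrow\quad f^*\gamma\wedge\alpha\vdash^\Gamma_f\beta .
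\end{equation}
Parts (i) and (iii) of the lemma also show that $j\colon Q\to L$ preserves finite meets and reflects the order, so it is an embedding.

\begin{proposition}\label{prop:L}
The embedding $j$ preserves finite sums. The element $\{(f,\alpha,\beta)\}$ of $L$ is the universal implication $\forall_f(j\alpha\to j\beta)$. If $(f,\alpha,\beta)\in K$, it equals $j\forall_f(\alpha\to\beta)$.
\end{proposition}
\begin{proof}
Let $U=(f_i,\beta_i)_i$ be a finite family of $Q$. Since $j$ and $\Sigma$ commute with reindexing, we need only show that $\Gamma\wedge j\Sigma U\leq\Delta$ is equivalent to $\Gamma\wedge jU\preceq\Delta$. We may assume that $\Delta$ is a single clause $(g,\alpha,\sigma)$. By \eqref{eq:ded} the first condition reads $\Sigma(\alpha\wedge g^*U)\vdash^\Gamma_g\sigma$. By (T1)--(T4) it is equivalent to
\[
f_i'^*\alpha\wedge g_i'^*\beta_i\ \vdash^\Gamma_{gf_i'}\ f_i'^*\sigma\qquad\text{for all }i,
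\]
where $gf_i'=f_ig_i'$ is the pullback square. By Lemma \ref{lem:th}(ii) and \eqref{eq:ded}, this says $f_i^*\Gamma\wedge j\beta_i\leq f_i^*\Delta$ for all $i$, as required.

Next, $\Gamma\leq x^*\{(f,\alpha,\beta)\}$ means $x'^*\alpha\vdash_{f'}^\Gamma x'^*\beta$. By Lemma \ref{lem:th}(ii) and \eqref{eq:ded}, this is equivalent to $f'^*\Gamma\wedge x'^*j\alpha\leq x'^*j\beta$. This proves the second assertion.

Finally let the clause be in $K$, with universal implication $d$. Then $f^*d\wedge\alpha\leq\beta$ gives $jd\leq\{(f,\alpha,\beta)\}$. Rule (T5) with $\gamma=\top$ gives the opposite inequality.
\end{proof}

The families $jU$, for $U$ a finite family of $Q$, therefore form a closed marking $N$ of $L$. Put $Q^+=L^N$, and regard $Q\subseteq L\subseteq Q^+$. By Propositions \ref{prop:PM} and \ref{prop:L}, the inclusion $Q\subseteq Q^+$ preserves finite sums and the universal implications of $K$, and every clause of $Q$ has a universal implication in $Q^+$. Let $K^+$ be the set of all clauses of $Q$, viewed in $Q^+$.

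Put $(Q_0,K_0)=(Q,K)$ and $(Q_{n+1},K_{n+1})=(Q_n^+,K_n^+)$, and let $Q_\infty$ be the union of the $Q_n$.

\begin{theorem}\label{thm:int}
\leavevmode
\begin{enumerate}
\item[(i)] $Q_\infty$ is a first-order doctrine, and $Q\subseteq Q_\infty$ preserves finite sums and the universal implications of $K$. Every 1-cell from $Q$ to a first-order doctrine which preserves this structure has a unique first-order extension to $Q_\infty$.
\item[(ii)] $Q_{n+1}$ is the coherent subdoctrine of $Q_\infty$ generated by the universal implications of the clauses of $Q_n$.
\item[(iii)] Let $\Gamma$ and $\Delta_1,\dots,\Delta_m$ be finite sets of clauses of $Q_n$, read as conjunctions of universal implications. Then $\Gamma\leq\bigvee_k\exists_{h_k}\Delta_k$ in $Q_\infty$ if and only if there is a finite family $W$ of $Q_n$ with the following two properties. First, $\top\vdash^\Gamma_{\id}\Sigma W$. Second, for each member $(u,\rho)$ of $W$ there are $k$ and $t$ with $h_kt=u$ such that
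\[
f^*\rho\wedge\alpha\vdash^\Gamma_{uf}\beta\qquad\text{for all }(f,\alpha,\beta)\in t^*\Delta_k .
\]
Here $\vdash^\Gamma$ is computed in $(Q_n,K_n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every inclusion in the chain preserves finite sums. A clause of $Q_n$ has a universal implication in $Q_{n+1}$, and all later inclusions preserve it. Each instance of the defining conditions involves finitely many elements, so they persist in the union. Thus $Q_\infty$ is first-order, and (ii) holds by construction. Statement (iii) is Proposition \ref{prop:closed} for the marking $N$, rewritten using \eqref{eq:ded} and Lemma \ref{lem:th}(ii).

For the universal property it suffices, by induction, to treat one step. Let $(F,b)\colon Q\to R$ be as in (i), and put
\[
b'(\Gamma)=\bigwedge_{(f,\alpha,\beta)\in\Gamma}\forall_{Ff}(b\alpha\to b\beta).
\]
The relations defined by $(Fx)^*b'(\Gamma)\wedge b\alpha\leq b\beta$ form a theory. Indeed (T1) and (T2) are clear, (T3) and (T4) hold because $b$ preserves finite sums, and (T5) holds because $b$ preserves the universal implications of $K$. This theory contains $\Gamma$, hence it contains $\vdash^\Gamma$. Therefore $\Gamma\leq\Delta$ implies $b'\Gamma\leq b'\Delta$.

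The map $b'$ preserves meets and reindexing, and $b'j=b$. So $(F,b')$ is a 1-cell $L\to R$ preserving the sums marked in $N$. By Theorem \ref{thm:univ} it extends to a 1-cell $Q^+\to R$ preserving finite sums. By construction this preserves the universal implications of $K^+$, and by (ii) it is the only such extension of $b$.
\end{proof}

\begin{corollary}\label{cor:int}
Let $(P,M)$ be a marked doctrine with a chosen set of existing universal implications. Put $Q=P^M$, and let $K$ consist of the reindexings of the corresponding clauses, viewed in $Q$. Then $Q_\infty$ is the free first-order doctrine on $P$ which preserves the marked sums and the chosen implications. Both $P$ and $P^M$ embed in it.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:PM}, $\iota$ preserves the chosen implications. So a 1-cell out of $P$ preserves them exactly when its extension to $P^M$ does. Combine Theorems \ref{thm:univ} and \ref{thm:int}.
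\end{proof}

\begin{example}
If $P$ is a doctrine of Heyting algebras, mark all finite joins and choose all implications. Then Corollary \ref{cor:int} freely adds $\exists$ and $\forall$ to $P$, layer by layer.

If $P$ is a primary doctrine, mark and choose nothing. The order between single points then does not depend on $\kappa$. So the completion $P^e$ of \cite{Tr} embeds in the bottom layer of the free first-order doctrine on $P$.
\end{example}

\section{Exact completion for marked elementary doctrines}

In this section we work in the cartesian case and write reindexing as substitution of variables. A primary doctrine is \bemph{elementary} if it has elements $\delta_A\in P(A\times A)$ such that $\alpha(x,a)\mapsto\alpha(x,a)\wedge\delta_A(a,a')$ is left adjoint to $\gamma(x,a,a')\mapsto\gamma(x,a,a)$, for all objects $X$ and $A$. It is well known (see \cite{EPR}) that this amounts to $\top\leq\delta_A(a,a)$ together with
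\begin{equation}\label{eq:leib}
\alpha(k(x,a))\wedge\delta_A(a,a')\leq\alpha(k(x,a'))
\end{equation}
for all $k\colon X\times A\to Z$ and $\alpha\in P(Z)$. These conditions imply that $\delta_A$ is symmetric.

The following result extends the preservation of equality proved in \cite{Tr,W2,AG1} for the respective completions.

\begin{proposition}\label{prop:eq}
Let $P$ be elementary. Then $P^M$ is elementary with the same equality predicates, for every arity and marking. So are the doctrines $P_n$ of Theorem \ref{thm:bool} and $Q_n$ of Corollary \ref{cor:int}, for all $n\leq\infty$.
\end{proposition}
\begin{proof}
Reflexivity and symmetry of $\delta_A$ are inherited from $P$. Work in $P^M$, $P_\infty$ or $Q_\infty$, and call an element good if it satisfies \eqref{eq:leib} for all $k$. The elements of $P$ are good. Meets of good elements are good, and so are joins, by distributivity.

If $\beta(z,y)$ is good, we may treat $y$ as a further parameter in \eqref{eq:leib}. The Beck--Chevalley condition and Frobenius reciprocity then give
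\[
\exists y\,\beta(k(x,a),y)\wedge\delta_A(a,a')=\exists y\,\bigl(\beta(k(x,a),y)\wedge\delta_A(a,a')\bigr)\leq\exists y\,\beta(k(x,a'),y).
\]
So $\exists y\,\beta$ is good.

Let $\alpha(z,y)$ and $\beta(z,y)$ be good, and put $d=\forall y\,(\alpha\to\beta)$. By symmetry of $\delta_A$, the meet $d(k(x,a))\wedge\delta_A(a,a')\wedge\alpha(k(x,a'),y)$ lies below $\alpha(k(x,a),y)$. Hence it lies below $\beta(k(x,a),y)$, and so below $\beta(k(x,a'),y)$. Thus $d$ is good. This includes complements.

Every element is obtained from $P$ by these operations, so \eqref{eq:leib} holds throughout. It then holds in each layer, because the inclusions are embeddings.
\end{proof}

By \cite{MR}, the 2-functor sending an exact category $\mathcal E$ to its elementary existential doctrine of subobjects $\mathrm{Sub}_{\mathcal E}$ has a left biadjoint $R\mapsto\mathcal T_R$. We conclude by combining it with the relative completion, for $\kappa=1$.

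\begin{theorem}
Let $(P,M)$ be a marked elementary doctrine and $\mathcal E$ an exact category. The category of exact functors $\mathcal T_{P^M}\to\mathcal E$ is equivalent to the category of 1-cells $P\to\mathrm{Sub}_{\mathcal E}$ which preserve equality and the marked quantifiers.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:eq}, $P^M$ is elementary and existential, with equality $\iota\delta_A$. So the isomorphism of Theorem \ref{thm:univ} restricts to the 1-cells preserving equality. Compose it with the biadjunction of \cite{MR}.
\end{proof}

For $M=\emptyset$ this is the exact completion of an elementary doctrine given in \cite{Tr}. When $P$ is existential and all its quantifiers are marked, it is the exact completion of \cite{MR}.

\end{document}
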